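\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\gBL}{g_{B-L}}
\newcommand{\MZp}{M_{Z'}}
\newcommand{\iab}{\mathrm{ab}^{-1}}

\begin{document}

\title{How far beyond the resonance can the FCC-hh test the $B-L$ gauge symmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the sensitivity of the FCC-hh ($\sqrt s=100$~TeV) to a $U(1)_{B-L}$ gauge boson that is too heavy to appear as a dilepton peak. Queiroz, Zamora-Saa, Silva and Oviedo-Torres project an exclusion up to about 40~TeV for $\gBL\simeq1$ with $3~\iab$, and resonance searches end near 50~TeV even with $30~\iab$. A heavier $Z'$ still depletes the Drell-Yan continuum by interfering with the photon. We compute this deficit analytically and normalize it to published cross sections. We then construct the weighted event count with the best guaranteed significance when the background normalization is free and the correlations of its shape errors are unknown. With only a normalization error, the expected 95\% C.L. exclusion reaches $\MZp/\gBL=62$~TeV with $3~\iab$ and 121~TeV with $30~\iab$. With an additional 0.5\% error on each ratio of neighboring mass bins, it reaches 54 and 91~TeV for every pattern of correlations. These projections use Born-level electroweak amplitudes and do not depend on the $Z'$ branching fractions.
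\end{abstract}

\maketitle

\section{Introduction}

The hadron stage of the Future Circular Collider (FCC-hh) was conceived as a 100~TeV proton collider delivering up to $30~\iab$~\cite{FCC}. Its reach is usually quoted as the heaviest particle it can produce. It would also record tens of thousands of lepton pairs above 2~TeV in its first years, and this sample is sensitive to particles that it cannot produce.

A standard target is the $Z'$ boson of gauged $U(1)_{B-L}$~\cite{BL}, an extension of the Standard Model (SM) in which anomaly cancellation calls for right-handed neutrinos. Queiroz, Zamora-Saa, Silva and Oviedo-Torres~\cite{QZSO} simulated $pp\to Z'\to\ell^+\ell^-$ and its backgrounds as separate processes. With $3~\iab$ and a 10\% background error, they project an exclusion up to $\MZp\simeq40$~TeV for $\gBL\simeq1$. Other resonance projections are given in Refs.~\cite{Rizzo,Helsens,Liu,Peli,BLfcc}. The sequential $Z'$ can be excluded up to 42~TeV with $30~\iab$~\cite{Helsens}, and Ref.~\cite{BLfcc} quotes 45~TeV for a $B-L$ coupling of 0.3. A tenfold larger rate adds only about 6~TeV~\cite{Rizzo}, so these results correspond to roughly 50~TeV at $\gBL=1$.

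Searching for a heavy $Z'$ through its interference with the SM is an established idea~\cite{RizzoInd,Accomando}, recently revisited in Ref.~\cite{Zeroing}. Farina \emph{et al.}~\cite{Farina} applied Drell-Yan (DY) tails to the oblique parameters at 100~TeV. The closest work to ours is that of Alioli, Farina, Pappadopulo and Ruderman~\cite{Alioli}. They treat $B-L$ at the LHC, but only the hypercharge $Z'$ at 100~TeV. We know of no such FCC-hh projection for $B-L$.

The hypercharge limit cannot be converted by rescaling charges. For hypercharge, up and down quarks interfere with the same sign. For $B-L$ the signs are opposite, so the signal depends strongly on the flavor content of the proton. What survives is a smooth deficit, which errors in the parton distribution functions (PDFs) can imitate~\cite{Hammou,Marzocca}. References~\cite{Farina,Alioli} handle such errors with a specified covariance matrix, but the correlations at a future machine are unknown.

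In this work we express the deficit through the on-shell cross section and one flavor fraction, both available from published tables. We derive the best significance that can be guaranteed without knowing the correlations, and show that it takes the FCC-hh beyond the resonance reach at large coupling. We ran no simulation. The yields follow from the quoted inputs by integrating power laws.

Section~\ref{fcc} states our assumptions on the data, and Section~\ref{model} gives the model and its amplitudes. Section~\ref{results} contains the event yields, the statistical analysis and the reach. We conclude in Section~\ref{concl}.

\section{The Future Circular Collider in Hadron Mode}
\label{fcc}

We take $\sqrt s=100$~TeV and $\mathcal L=3$ or $30~\iab$, and we add the $e^+e^-$ and $\mu^+\mu^-$ channels. Leptons must have $p_T>500$~GeV, as in Selection~2 of Ref.~\cite{QZSO}. Only the DY background survives that selection in Ref.~\cite{QZSO}, and we neglect the others. The dilepton mass $m$ is divided into seven bins with edges
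\begin{equation}
2,\ 3,\ 4,\ 6,\ 8,\ 12,\ 16,\ 20~\text{TeV}.
\end{equation}
The bins are wide compared with the expected resolution~\cite{Helsens}. At $3~\iab$ we discard the last one, so every bin used contains more than 20 SM events and we work in the Gaussian approximation.

Let $N_i$ be the SM yield in bin $i$, and let $\Delta_i$ be the number of events removed by the $Z'$. Systematic errors shift the expected count by $N_i(c+\eta_i)$. We drop their products with the small quantity $\Delta_i$. The common shift $c$ is unconstrained. The $\eta_i$ are Gaussian with zero mean, and we assume only that
\begin{equation}
\operatorname{Var}(\eta_{i+1}-\eta_i)\le\epsilon^2\quad\text{for all }i .
\label{syst}
\end{equation}

The case $\epsilon=0$ is a pure normalization error. It covers the 10\% error of Ref.~\cite{QZSO} if that error is taken to be common to all bins. Our benchmark is $\epsilon=0.5\%$, which allows a drift of about 1.5\% per unit of $\ln m$, or 3\% across the spectrum. This is an assumed accuracy for the detector and the SM prediction together, and we will vary it.

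\section{The Minimal $B-L$ Model}
\label{model}

The $Z'$ couples to quarks and charged leptons through
\begin{equation}
\mathcal L_{Z'}=\gBL Z'_\mu\Big(\frac13\sum_q\bar q\gamma^\mu q-\sum_\ell\bar\ell\gamma^\mu\ell\Big).
\end{equation}
As in Ref.~\cite{QZSO}, there is no kinetic mixing. If the right-handed neutrinos are too heavy to be produced, $\Gamma/\MZp=13\gBL^2/(24\pi)$, and the branching fraction into $e^+e^-$ plus $\mu^+\mu^-$ is $4/13$.

For $m\gg M_Z$, the Born cross section into one lepton flavor is
\begin{equation}
\hat\sigma_q=\frac{\pi\alpha^2}{9m^2}\sum_{X,Y=L,R}\big(A^q_{XY}+z\big)^2,
\label{parton}
\end{equation}
where
\begin{align}
A^q_{XY}&=Q_qQ_\ell+\frac{g^q_Xg^\ell_Y}{s_W^2c_W^2},\qquad g=T_3-Qs_W^2,\\
z&=\frac{\gBL^2}{12\pi\alpha}\,\frac{m^2}{\MZp^2-m^2}.
\label{z}
\end{align}
We have omitted the absorptive part $m^2\Gamma/\MZp$ of the propagator. For $m\le\MZp/2$ and $\gBL\le1$, it changes the $Z'$ terms by less than 0.4\%. Opening the right-handed neutrino channels therefore has no appreciable effect on our signal.

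At several TeV the running couplings are close to $\alpha=1/126$ and $s_W^2=1/4$, and we use these values. The amplitudes are listed in Table~\ref{amps}. The $Z$ then couples axially to charged leptons, so only the photon contributes to the interference sum, $\sum A^q_{XY}=-4Q_q$. Below the pole the interference is destructive for up quarks and constructive for down quarks.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $LL$ & $LR$ & $RL$ & $RR$ & $\sum A$ & $\sum A^2$\\ \hline
up & $-10/9$ & $-2/9$ & $-4/9$ & $-8/9$ & $-8/3$ & $184/81$\\ \hline
down & $8/9$ & $-2/9$ & $2/9$ & $4/9$ & $4/3$ & $88/81$\\ \hline
\end{tabular}
\caption{The SM amplitudes $A^q_{XY}$ for $s_W^2=1/4$.}
\label{amps}
\end{table}

\section{Results and Discussions}
\label{results}

We consider $\MZp\ge40$~TeV, the region left open by Ref.~\cite{QZSO}. The spectrum below 20~TeV then depends mainly on
\begin{equation}
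\Lambda=\MZp/\gBL .
\end{equation}

\subsection{The production mechanism and the Drell-Yan background}

With $\tau=m^2/s$, define the parton luminosities
\begin{equation}
\Phi_q=\tau\int_\tau^1\frac{dx}{x}\big[q(x)\bar q(\tau/x)+\bar q(x)q(\tau/x)\big].
\end{equation}
Let $\Phi=\sum_q\Phi_q$, and let $f(m)$ be the fraction of $\Phi$ due to up-type quarks. This is the usual separation into up and down contributions~\cite{Carena}. Since all quarks have the same $B-L$ charge, the cross section $\sigma$ of a narrow $Z'$ of mass $m$ in the two lepton channels measures $\Phi$:
\begin{equation}
\tilde\sigma(m)\equiv\frac{\sigma}{\gBL^2}=\frac{\pi}{3}\cdot\frac19\cdot\frac4{13}\,\frac{\Phi}{m^2}=\frac{4\pi\Phi}{351\,m^2}.
\label{nwa}
\end{equation}
The continuum is $dN/d\ln m=4\mathcal L\sum_q\Phi_q\hat\sigma_q$, where one factor of 2 counts the lepton flavors and the other is $d\ln\tau/d\ln m$. Equations~\eqref{parton} and \eqref{nwa} and Table~\ref{amps} give
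\begin{multline}
\frac{dN}{d\ln m}=39\,\alpha^2\mathcal L\,\tilde\sigma(m)\\
\times\Big[\frac{88+96f}{81}-\frac83(3f-1)\,z+4z^2\Big].
\label{master}
\end{multline}
The first term is the background, and the last is the signal of a resonance search. The middle term produces a net deficit for $0<z<\frac23(3f-1)$. Its largest relative depth is $9(3f-1)^2/(22+24f)$, which is 16\% for $f=0.6$. We now fix the two functions $\tilde\sigma$ and $f$.

\emph{Mass dependence of $\tilde\sigma$.} After Selection~2, Table~III of Ref.~\cite{QZSO} gives 11.3, 13.5 and 1.21~fb for $(\MZp/\text{TeV},\gBL)=(4,0.1)$, $(8,0.4)$ and $(12,0.3)$. All three widths are below 3\% of the mass. We divide by $\gBL^2$ and interpolate with power laws. With $m$ in TeV,
\begin{equation}
\frac{\tilde\sigma}{\text{fb}}=K\times
\begin{cases}
1130\,(m/4)^{-3}, & 2<m<4,\\
1130\,(m/4)^{-3.743}, & 4<m<8,\\
84.38\,(m/8)^{-4.530}, & 8<m<12,\\
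13.44\,(m/12)^{-6.4}, & 12<m<20.
\end{cases}
\label{sig}
\end{equation}
The value $K=1$ reproduces Ref.~\cite{QZSO}. The first line is an extrapolation, which sets the size of the low-mass control sample. The last exponent is the slope between 15 and 20~TeV of the cross sections quoted next.

\emph{Normalization of $\tilde\sigma$.} Table~1 of Ref.~\cite{Rizzo} lists narrow-width cross sections at 100~TeV, computed with CTEQ6.6 PDFs, NLO QCD factors and $|\eta_\ell|<2.5$. For the $E_6$ boson $Z_\psi$ and one lepton flavor, they are $\sigma_\psi=573.7$, 65.93 and 10.37~ab at 10, 15 and 20~TeV.

All chiral couplings of the $Z_\psi$ have magnitude $g_\psi/\sqrt{24}$~\cite{Langacker}. Hence $\sigma_\psi=\pi g_\psi^2\Phi/(1620\,m^2)$ and $\Gamma/m=45g_\psi^2/(576\pi)$. Tables~1 and 2 of Ref.~\cite{Rizzo} give $\Gamma/m=0.00537$, so $g_\psi^2=0.216$ and
\begin{equation}
\tilde\sigma=85.5\,\sigma_\psi=49.0,\ 5.64,\ 0.89~\text{fb}.
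\label{psi}
\end{equation}
Equation~\eqref{sig} with $K=1.6$ gives 49.1, 5.16 and 0.82~fb at these masses.

An independent check comes from the MSTW2008 integrals $C_{q\bar q}=4\pi^2\Phi_q/(9\tau)$ in Eq.~(4) of Ref.~\cite{Franceschini}. They are evaluated at the lower scale of 750~GeV, and at values of $\tau$ that correspond here to $m=5.77$ and 9.38~TeV. Their flavor sums are 1815 and 258. These give $\tilde\sigma=577$ and 82~fb without a QCD correction factor, or $K=2.0$ at both points.

We adopt $K=1.6$. We have not traced why the rates of Ref.~\cite{QZSO} are lower, so we also give results for $K=1$.

\emph{The flavor fraction.} Table~4 of Ref.~\cite{Rizzo} gives the ratio $r_y$ of central to forward events for several $E_6$ bosons. The squared up and down couplings are in the proportion $0:1$ for $Z_I$, $1:1$ for $Z_\psi$ and $1:5$ for $Z_\chi$~\cite{Langacker}. Let $p=r_y/(1+r_y)$ be the central fraction, with values $p_u$ and $p_d$ for pure up-type and down-type annihilation. Then $p_I=p_d$, and
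\begin{equation}
p_I-p_\psi=f(p_d-p_u),\qquad p_I-p_\chi=\frac{f(p_d-p_u)}{5-4f}.
\end{equation}
The ratio of these two differences is $5-4f$. The result is shown in Table~\ref{flav}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$m$ [TeV] & $r_y(I)$ & $r_y(\psi)$ & $r_y(\chi)$ & $f$\\ \hline
5 & 0.825 & 0.712 & 0.783 & 0.55\\
10 & 1.328 & 1.033 & 1.206 & 0.59\\
15 & 2.142 & 1.612 & 1.905 & 0.63\\
20 & 3.153 & 2.513 & 2.851 & 0.67\\ \hline
\end{tabular}
\caption{The up-type fraction extracted from the rapidity ratios of Ref.~\cite{Rizzo}.}
\label{flav}
\end{table}

The MSTW2008 integrals give $f$ directly, as $1090/1815=0.60$ at 5.77~TeV and $160.7/258=0.62$ at 9.38~TeV. We therefore use two inputs,
\begin{equation}
f_A=0.51+0.008\,m,\qquad f_B=0.57+0.005\,m .
\label{fAB}
\end{equation}
Input A follows Table~\ref{flav}. Input B passes just below the MSTW2008 points and meets A at 20~TeV. A smaller $f$ gives a smaller deficit, and our quoted limits use A.

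The tables of Ref.~\cite{Rizzo} are not fully consistent on this point. The ratio $\sigma_I/\sigma_\psi=\frac92(1-f)$ in its Table~1 would give a nearly flat $f\simeq0.51$--$0.52$. The asymmetries in its Table~3 obey $A_{FB}^\chi/A_{FB}^I=\frac{16}{5}(1-f)/(5-4f)$ and give $f=0.56$, 0.62, 0.66 and 0.70 for dilepton rapidities above 0.3. The asymmetries, the rapidity ratios and MSTW2008 thus all favor Eq.~\eqref{fAB}. We report the effect of the flat value below.

\emph{Event yields.} We first neglect $m^2$ in the denominator of Eq.~\eqref{z}, and restore it later. With $u=(50~\text{TeV}/\Lambda)^2$, we have $z=u\,m^2/748$ and
\begin{equation}
\Delta_i=a_iu-b_iu^2 .
\label{delta}
\end{equation}
The numbers $N_i$, $a_i$ and $b_i$ come from integrating the three terms of Eq.~\eqref{master} over a bin. They are listed in Table~\ref{yields}.

For example, in the third bin the moments $J_k=\int(\tilde\sigma/K)\,m^k\,d\ln m$ are 235.7, 1106, 5256, $2.532\times10^4$ and $1.236\times10^5$ for $k=0,\dots,4$, in units of fb and TeV. For input A, $K=1.6$ and $3~\iab$,
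\begin{align}
N_3&=1.1646\,(17.12J_0+0.096J_1)=4823,\nonumber\\
a_3&=0.04204\,(0.53J_2+0.024J_3)=142.6,\\
b_3&=8.430\times10^{-5}J_4=10.42 .\nonumber
\end{align}

\begin{table*}[t]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$i$ & $m$ [TeV] & $N_i$ (A) & $a_i$ (A) & $N_i$ (B) & $a_i$ (B) & $b_i$ & $\bar m_i^2=J_4/J_2$ [TeV$^2$]\\ \hline
1 & 2--3 & 42839 & 298.1 & 44407 & 378.2 & 6.10 & 6.0\\
2 & 3--4 & 10488 & 155.3 & 10847 & 193.0 & 6.10 & 12.0\\
3 & 4--6 & 4823 & 142.6 & 4974 & 172.8 & 10.42 & 23.5\\
4 & 6--8 & 902.8 & 58.91 & 927.0 & 68.94 & 8.08 & 47.5\\
5 & 8--12 & 328.5 & 43.67 & 335.5 & 49.10 & 10.63 & 92.1\\
6 & 12--16 & 37.87 & 11.34 & 38.37 & 12.12 & 4.88 & 183\\
7 & 16--20 & 5.55 & 3.11 & 5.57 & 3.18 & 2.04 & 311\\ \hline
\end{tabular}
\caption{SM yields and deficit coefficients for $K=1.6$ and $\mathcal L=3~\iab$. The entries $N_i$, $a_i$ and $b_i$ are proportional to $K\mathcal L$. The digits are kept so that the arithmetic can be checked, and do not reflect the accuracy of the inputs.}
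\label{yields}
\end{table*}

\subsection{Details of the analysis}

A single count with a 10\% background error has little sensitivity to so shallow a deficit. We instead compare the bins with one another. Let $n_i$ be the observed counts in the $n$ bins used, and define
\begin{equation}
X=\sum_i w_i(N_i-n_i),\qquad \sum_iw_iN_i=0 .
\label{X}
\end{equation}
The constraint on the weights removes $c$. The mean of $X$ is zero in the SM and $\sum_iw_i\Delta_i$ in the presence of the $Z'$.

\emph{A significance valid for all correlations.} Put $W_i=\sum_{k>i}w_kN_k$. If $\sum_iw_i\Delta_i>0$, then for every covariance obeying Eq.~\eqref{syst} the expected significance of $X$ is at least
\begin{equation}
Z(w)=\frac{\sum_iw_i\Delta_i}{\sqrt{\sum_iw_i^2N_i+\epsilon^2\big(\sum_{i<n}|W_i|\big)^2}} .
\label{Zw}
\end{equation}

To prove this, we sum by parts using Eq.~\eqref{X}:
\begin{equation}
\sum_iw_iN_i\eta_i=\sum_{i<n}W_i\,(\eta_{i+1}-\eta_i).
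\end{equation}
The standard deviation of a sum is at most the sum of the standard deviations. The systematic error on $X$ is therefore at most $\epsilon\sum|W_i|$. The statistical variance is $\sum w_i^2N_i$ in the SM, and it is smaller when events are missing. Adding the two variances gives Eq.~\eqref{Zw}.

\emph{The optimal weights.} The following construction is a discrete instance of the duality between worst-case bias and optimal linear estimators~\cite{Donoho}. A different treatment of unknown correlations is given in Ref.~\cite{Koch}.

Let $D_i=\Delta_i/N_i$ and $\epsilon>0$. Choose a first bin $j$, and fit a straight line $h_i=h_0+t\,i$ by minimizing
\begin{equation}
\sum_{i\ge j}N_i(D_i-h_i)^2+t^2/\epsilon^2 .
\label{fit}
\end{equation}
With all sums over $i\ge j$, define
\begin{gather}
\bar\imath=\frac{\sum iN_i}{\sum N_i},\qquad V=\sum N_i(i-\bar\imath)^2,\nonumber\\
T=\sum\Delta_i(i-\bar\imath).
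\end{gather}
The minimum lies at $t=T/(V+\epsilon^{-2})$ and equals
\begin{equation}
F=\sum\frac{\Delta_i^2}{N_i}-\frac{(\sum\Delta_i)^2}{\sum N_i}-\frac{T^2}{V+\epsilon^{-2}} .
\label{F}
\end{equation}
Complete the sequence by setting $h_i=D_i$ for $i<j$, and take $w_i=D_i-h_i$. Two statements hold.
\begin{enumerate}
\item[(i)] If $W_i\ge0$ for all $i$, then $Z(w)=\sqrt F$.
\item[(ii)] If in addition $t>0$ and $|h_{i+1}-h_i|\le t$ for all $i$, then no test based on these bins guarantees a larger significance.
\end{enumerate}

For (i), the stationarity conditions of Eq.~\eqref{fit} are
\begin{equation}
\sum_iw_iN_i=0,\qquad\sum_i i\,w_iN_i=t/\epsilon^2 .
\end{equation}
The first is the constraint in Eq.~\eqref{X}. Together they give $\sum|W_i|=\sum W_i=t/\epsilon^2$, so the denominator of Eq.~\eqref{Zw} is $\sqrt F$. The numerator is
\begin{equation}
\sum_iw_iN_i(w_i+h_i)=\sum_iw_i^2N_i+t^2/\epsilon^2=F .
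\end{equation}

For (ii), consider the single error source $\eta_i=\theta\,\epsilon h_i/t$, where $\theta$ is a unit Gaussian. It obeys Eq.~\eqref{syst}. For any weights $v_i$ with $\sum v_iN_i=0$, the Cauchy-Schwarz inequality gives
\begin{align}
\sum_iv_i\Delta_i&=\sum_iv_iN_iw_i+\sum_iv_iN_ih_i\nonumber\\
&\le\sqrt F\,\Big[\sum_iv_i^2N_i+\frac{\epsilon^2}{t^2}\Big(\sum_iv_iN_ih_i\Big)^2\Big]^{1/2}.
\end{align}
The square bracket is the variance of the corresponding $X$ under this error source. Thus no linear statistic exceeds $\sqrt F$. In the Gaussian model with statistical variances $N_i$, the most powerful test at the least favorable $c$ is linear in the counts. This proves (ii).

For $\epsilon=0$ we take $j=1$ and $t=0$. The last term of Eq.~\eqref{F} then vanishes, and $F$ is the ordinary $\chi^2$ with free normalization.

\emph{The benchmark points.} We require $Z\ge1.96$, or $F\ge3.84$, for an expected exclusion at 95\% C.L. Take input A, $K=1.6$ and $\epsilon=0.5\%$.

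For $3~\iab$ and $\Lambda=54$~TeV we use bins 1 to 6. Then $V=34134$, $T=405.3$, $t=0.547\%$ and
\begin{equation}
F=11.640-5.558-2.216=3.87 .
\end{equation}
For $30~\iab$ and $\Lambda=91$~TeV we use bins 2 to 7. Then $V=84734$, $T=714.7$, $t=0.573\%$ and
\begin{equation}
F=16.848-8.890-4.095=3.86 .
\end{equation}
Table~\ref{weights} shows that $W_i\ge0$ in both cases. In the second case, the one step outside the fit is $h_2-D_1=0.25\%<t$. Both points are therefore within the exclusion reach for any correlations, and both sets of weights are optimal.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & \multicolumn{3}{c|}{$3~\iab$, $\Lambda=54$ TeV} & \multicolumn{3}{c|}{$30~\iab$, $\Lambda=91$ TeV}\\ \hline
$i$ & $D_i$ [\%] & $w_i$ [\%] & $W_i$ & $D_i$ [\%] & $w_i$ [\%] & $W_i$\\ \hline
1 & 0.586 & $-0.157$ & 67.3 & 0.209 & 0 & 0\\
2 & 1.227 & $-0.063$ & 73.9 & 0.442 & $-0.021$ & 22.2\\
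3 & 2.376 & 0.539 & 47.9 & 0.873 & $-0.163$ & 100.8\\
4 & 4.94 & 2.55 & 24.8 & 1.888 & 0.279 & 75.6\\
5 & 9.02 & 6.09 & 4.8 & 3.72 & 1.54 & 25.1\\
6 & 16.2 & 12.7 & 0 & 7.87 & 5.11 & 5.7\\
7 & -- & -- & -- & 13.6 & 10.2 & 0\\ \hline
\end{tabular}
\caption{Relative deficits, optimal weights and partial sums at the two benchmark points.}
\label{weights}
\end{table}

\emph{Lower masses and the full propagator.} The deficit is not monotonic in $u$, so we must check that smaller $\Lambda$ is excluded too. With the weights of Table~\ref{weights} held fixed, the denominator of Eq.~\eqref{Zw} is constant. The numerators are
\begin{equation}
5.81u-1.52u^2\quad\text{and}\quad14.68u-6.26u^2 .
\end{equation}
Both are concave, and both are larger at $\Lambda=40$~TeV than at the benchmark. The whole interval between is therefore covered.

The denominator of Eq.~\eqref{z} is restored, to a good approximation, by replacing $u$ with $u/(1-\bar m_i^2/\MZp^2)$ in bin $i$. At the first benchmark this raises $Z$ by 2\% for $\MZp=54$~TeV and by 4\% for $\MZp=40$~TeV. At the second benchmark, $z$ stays below the point of maximum deficit for all $m\le20$~TeV and $\MZp\ge40$~TeV. The correction then deepens the deficit, mostly in the bins of positive weight. At $\MZp=40$~TeV and $\gBL=1$, the two sets of weights give $Z\simeq2.7$ and 2.9. For $\gBL=1$ the new region thus joins that of Ref.~\cite{QZSO} without a gap.

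\emph{The reach.} Table~\ref{reach} lists the solutions of $F=3.84$, obtained from Eqs.~\eqref{delta} and \eqref{F}. In every entry with $\epsilon>0$, the weights change sign once, from negative to positive. This implies $W_i\ge0$, so statement (i) applies.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & & \multicolumn{3}{c|}{$3~\iab$} & \multicolumn{3}{c|}{$30~\iab$}\\ \hline
$K$ & $\epsilon$ & $j$ & A & B & $j$ & A & B\\ \hline
1.6 & 0 & 1 & 62 & 67 & 1 & 121 & 128\\
1.6 & 0.5\% & 1 & \textbf{54} & 58 & 2 & \textbf{91} & 94\\
1.6 & 1\% & 1 & 42 & 49 & 3 & 76 & 79\\
1 & 0.5\% & 1 & 47 & 52 & 2 & 83 & 86\\ \hline
\end{tabular}
\caption{Expected 95\% C.L. reach in $\MZp/\gBL$, in TeV and rounded down, for the flavor inputs A and B. For $\gBL=1$, resonance searches reach about 40~TeV with $3~\iab$ and about 50~TeV with $30~\iab$.}
\label{reach}
\end{table}

The gain persists with the rates of Ref.~\cite{QZSO}, as the last row shows. We can also apply our normalization to a resonance search. Reference~\cite{Rizzo} excludes the $Z_\psi$ up to 23.6~TeV with $1~\iab$, and gains 5.7~TeV for a tenfold rate. Extrapolating this rule with Eq.~\eqref{psi} gives only about 37 and 43~TeV for $\gBL=1$ at our two luminosities.

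\emph{Limitations.} Equation~\eqref{Zw} and statements (i) and (ii) are exact within the error model of Section~\ref{fcc}. Table~\ref{reach} is a projection, and it depends on the following assumptions.

First, the shape accuracy matters. For $\epsilon=1\%$ little of the gain remains at $3~\iab$ with input A. For $\epsilon=2\%$ even $30~\iab$ does not reach 55~TeV with that input. For comparison, Ref.~\cite{Farina} assumes experimental errors of 2\% correlated and 2\% uncorrelated, and adds theory errors separately. Applying those two experimental errors to our bins, in place of our error model, gives $Z\simeq2.0$ at both benchmarks.

Second, the flavor fraction matters. A flat $f=0.51$ would remove the gain at $3~\iab$ for $\epsilon=0.5\%$, and would lower the $30~\iab$ reach to about 63~TeV.

Third, we have not included electroweak Sudakov corrections, photon-induced pairs or residual top and diboson events. A real analysis must model them to the accuracy $\epsilon$. The row with $K=1$ shows the effect of an overall loss of almost 40\% of the events, but it does not replace that calculation.

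Finally, the improvement concerns exclusion at large coupling, roughly $\gBL\gtrsim0.7$ with $3~\iab$ and $\gBL\gtrsim0.5$ with $30~\iab$. The peak search remains better at smaller couplings, and we do not improve its $5\sigma$ reach at $3~\iab$. With $30~\iab$, the deficit gives $5\sigma$ up to $\Lambda=72$~TeV for input A and $\epsilon=0$, but to about 50~TeV at best for $\epsilon=0.5\%$.

\section{Conclusions}
\label{concl}

A $B-L$ gauge boson beyond the resonance reach of the FCC-hh removes up to about a fifth of the lepton pairs in the highest mass bins below 20~TeV. We related this deficit to published on-shell cross sections, including the cancellation between up and down quarks. We then found the weighted count with the largest significance that can be guaranteed when the normalization is free and the correlations of the shape errors are unknown.

For $\gBL=1$ and a 0.5\% error on the ratios of neighboring bins, the projected exclusion rises from 40~TeV to 54~TeV with $3~\iab$, and from about 50~TeV to 91~TeV with $30~\iab$. With only a normalization error it reaches 62 and 121~TeV, the latter above the collision energy. The limits grow linearly with the coupling and hold whether or not the $Z'$ decays into right-handed neutrinos. If the symmetry is broken by a scalar of charge two, so that $\MZp=2\gBL v_{B-L}$, the benchmark limits correspond to $v_{B-L}\simeq27$ and 45~TeV.

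\end{document}
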